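\documentclass[12pt, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kr}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\w}{\mathrm{wt}}

\title{An absolute bound on the error correcting capability of linear completely regular codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The minimum distance $d$ of a linear completely regular code with more than two codewords is shown to be bounded by an absolute constant, independent of the length, the covering radius and the field. It is also shown that, for each prime power $q$, only finitely many such $q$-ary codes have $d\geq 170$, and only finitely many binary ones have $d\geq 72$. These finiteness results also hold for additive and for $\Z_2\Z_4$-linear codes. The main tool is the distribution of the weight of a sum of two dual codewords, which is estimated both over the reals and $p$-adically.
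\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$. Let $C\subseteq\F_q^n$ be a code with {\em minimum distance} $d$, {\em error correcting capability} $e=\lfloor (d-1)/2\rfloor$ and {\em covering radius} $\rho$. Write $\w(x)$ for the Hamming weight of a word $x$, and $C(i)$ for the set of words $x$ with $d(x,C)=i$. Words at distance one are called {\em neighbors}.

\begin{definition}
The code $C$ is {\em completely regular} if there are numbers $c_i,a_i,b_i$ such that each word of $C(i)$ has exactly $c_i$, $a_i$ and $b_i$ neighbors in $C(i-1)$, $C(i)$ and $C(i+1)$, respectively. Its {\em intersection array} is $(b_0,\ldots,b_{\rho-1};c_1,\ldots,c_\rho)$.
\end{definition}

\begin{definition}
A completely regular code is of {\em abelian type} if its intersection array is that of a distance-regular Cayley graph of an abelian group.
\end{definition}

A linear completely regular code with $d\geq3$ is of abelian type, since its coset graph is distance-regular with the same array \cite[Sec.~11.1]{Bro1}. The same is true of additive codes and of Gray images of subgroups of $\Z_2^{\alpha}\times\Z_4^{\beta}$.

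A central conjecture of the subject, which goes back to Neumaier \cite{Neum}, says that a completely regular code with $|C|>2$ has $e\leq3$; see \cite{RiZi,Surv}. It holds for perfect codes \cite{Tiet,ZiLe} and for uniformly packed codes with $\rho=e+1$ \cite{Tilb}. It also holds for binary linear completely transitive codes \cite{Bor2}, where the proof depends on multiply transitive groups; see \cite{Bail} for later work on such codes. Binary completely regular codes with $d>n/2$ are classified in \cite{Gill}. Without hypotheses of this kind we know of no published absolute bound on $e$, even for binary linear codes. One difficulty is that $\rho$ is not controlled by $e$. For instance, the Kronecker product codes of Rif\`a and Zinoviev \cite{RiZi} have $e=1$ and arbitrary covering radius.

In Theorem~\ref{theo:1} we prove that $e$ is bounded by one constant for all linear completely regular codes with $|C|>2$, over all finite fields. In Theorem~\ref{theo:2} we prove that, for a fixed $q$, all but finitely many completely regular codes of abelian type with $|C|>2$ have $d<170$, and even $d<72$ when $q=2$. We do not reach the conjectured value $e\leq 3$, and we say nothing about codes which are not of abelian type. Our proofs use limits and give no numerical value for the constant of Theorem~\ref{theo:1}.

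Both proofs study the weight of the sum of two random dual codewords of a given weight. Its first $\lfloor d/2\rfloor$ moments are the same as in the whole space, but the next one is not. This forces a large spectral gap, so that $q^n/|C|$ is large (Section~\ref{real}). The same moments, read modulo powers of $p$, limit the divisibility of the dual weights and of their multiplicities (Section~\ref{padic}). Playing the size of a code against the divisibility of its dual weights is a classical idea; see \cite{Tiet,ZiLe,Cald} and the divisible code bound \cite{Ward}. The new ingredients are Propositions~\ref{prop:gap} and~\ref{prop:padic}, which let us apply it for arbitrary covering radius.

\section{Preliminary results}

From now on $C$ is a completely regular code of abelian type with $0\in C$ and $|C|>2$. We put
\[
t=\lfloor d/2\rfloor,\qquad k=n(q-1),
\]
and assume $t\geq3$. Let $\Gamma$ be a distance-regular Cayley graph with the array of $C$, on an abelian group $G$ with connection set $S$. Let $\Gamma_i$ be the set of vertices at distance $i$ from $0$. Its size is $k_i=b_0\cdots b_{i-1}/(c_1\cdots c_i)$. The integer $N=|G|=\sum_i k_i=q^n/|C|$ is a power of $p$.

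We recall some standard facts \cite{Bro1,Dels,Neum}. The number of codewords at a given distance from a word $x$ depends only on $d(x,C)$. We have $\rho\geq t$ and $c_i\geq i$, and
\begin{equation}\label{eq:ham}
c_i=i,\quad a_i=i(q-2),\quad b_i=(n-i)(q-1)\qquad(i<t).
\end{equation}
The $c_i$ are nondecreasing, and $c_i\leq b_j$ if $i+j\leq\rho$.

Let $J$ be the symmetric tridiagonal matrix with diagonal entries $a_0,\ldots,a_\rho$ and off-diagonal entries $\sqrt{b_{i-1}c_i}$. Its eigenvalues are the distinct eigenvalues of $\Gamma$. By Lloyd's theorem they are
\[
\theta_j=k-qw_j,\qquad 0=w_0<w_1<\cdots<w_\rho\leq n,
\]
with integers $w_j$. Define polynomials $u_0,\ldots,u_\rho$ in $\theta$ by $u_0=1$ and
\begin{equation}\label{eq:rec}
c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i .
\end{equation}
At $\theta=\theta_j$ this equality also holds for $i=\rho$. Let $\Kr_i$ be the Krawtchouk polynomials for $\F_q^n$, and put $U_i(w)=\Kr_i(w)/\Kr_i(0)$. By (\ref{eq:ham}), $u_i(k-qw)=U_i(w)$ for $i\leq t$. The function $x\mapsto u_{d(x,C)}(\theta_j)$ is an eigenfunction of the Hamming graph, so
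\begin{equation}\label{eq:sphere}
\sum_{\w(x)=i}u_{d(x,C)}(\theta_j)=\Kr_i(w_j).
\end{equation}

Let $Y_j$ be the set of characters of $G$ with eigenvalue $\theta_j$, and let $m_j=|Y_j|$. For a linear code, $Y_j$ is the set of dual codewords of weight $w_j$. For $\chi\in Y_j$ and $x\in\Gamma_i$ we have
\[
P_{ji}:=k_iu_i(\theta_j)=\sum_{y\in\Gamma_i}\chi(y),\qquad
Q_{ij}:=m_ju_i(\theta_j)=\sum_{\psi\in Y_j}\psi(x).
\]
These numbers are rational algebraic integers, hence integers, and $PQ=NI$. Since $\Gamma$ is vertex-transitive, $N$ divides the number $\sum_jm_j\theta_j^i$ of closed walks of length $i$. Hence
\begin{equation}\label{eq:trace}
q^h\sum_jm_jw_j^i\equiv0\pmod N\qquad(0\leq i\leq h).
\end{equation}

Fix an index $l$ and put $w=w_l$. Let $\nu_j$ be the probability that the product of two independent uniform elements of $Y_l$ lies in $Y_j$. Let $W$ be the random variable which equals $w_j$ with probability $\nu_j$. Let $W^*$ be the weight of the sum of two independent uniform words of weight $w$ in $\F_q^n$.

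\begin{lem}\label{lem:mom}
We have $\nu_0=1/m_l$, $\;m_l^2\nu_j\in m_j\Z$, and
\begin{equation}\label{eq:square}
\sum_j\nu_ju_i(\theta_j)=u_i(\theta_l)^2 .
\end{equation}
Moreover, $\E g(W)=\E g(W^*)$ for every polynomial $g$ of degree at most $t$.
\end{lem}

\begin{IEEEproof}
The set $Y_l$ is closed under inversion, which gives $\nu_0$. The functions $\sum_{\psi\in Y_j}\psi$ form a basis of the algebra of functions which are constant on each $\Gamma_i$. Therefore all characters in $Y_j$ occur equally often in $(\sum_{\psi\in Y_l}\psi)^2$. This gives the divisibility and (\ref{eq:square}). Finally, $\E U_i(W)=U_i(w)^2=\E U_i(W^*)$ for $i\leq t$.
\end{IEEEproof}

A {\em subword} of a word is obtained by replacing some entries with zeros. A word is {\em covered} if it is a subword of a codeword of weight $d$. Two distinct codewords of weight $d$ share at most $t$ nonzero entries. The last inequality below is proved like Tits' bound for Steiner systems \cite{Tits}.

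\begin{lem}\label{lem:cover}
Every word of weight $t$ is a subword of the same positive number $A$ of covered words of weight $t+1$. Moreover,
\[
q-1\leq(3n/t)^{(t+1)/(t-1)},\qquad t(t-1)\leq2k .
\]
In particular, $q=O(n^2)$ and $t=O(n^{3/4})$.
\end{lem}

\begin{IEEEproof}
A word of weight $t$ lies in $C(t)$. The codewords covering it are the nonzero codewords at distance $d-t$ from it. Their number is therefore constant, and it is positive since there are codewords of weight $d$. Each of them yields $d-t$ covered extensions of weight $t+1$, and no extension arises twice.

A set of $d$ positions is the support of at most $q-1$ codewords. Counting the words with a fixed support of size $t$, we get
\[
(q-1)^t\leq(q-1)\binom{n-t}{d-t}\leq(q-1)(3n/t)^{t+1}.
\]

Let $s\geq t$ be maximal such that all words of weight $s$ are covered. If $s=n$, then $C$ is the binary repetition code, which is excluded. So some word of weight $s+1$ is not covered. Its $s+1$ subwords of weight $s$ are covered by distinct codewords, and any two of these share $s-1$ of its entries. Hence $s\leq t+1$. Remove from each of these codewords the subword that it covers. We obtain $s+1$ sets of pairs (position, nonzero value), each of size at least $t-1$, and any two meeting in at most one pair. Thus $k\geq(t-1)+(t-2)+\cdots+1$.
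\end{IEEEproof}

We argue by contradiction with infinite sequences of codes in which $n\to\infty$. There are two cases:
\begin{itemize}
\item[(A)] $t\to\infty$, and $q$ may vary;
\item[(B)] $q$ and $t\geq8$ are fixed.
\end{itemize}
Asymptotic notation refers to such a sequence. We pass to subsequences freely. In case (A) we put $R=k/t$. Lemma~\ref{lem:cover} then gives
\begin{equation}\label{eq:R}
n^{1/4-o(1)}\leq R\leq n^{3+o(1)},\qquad q\leq R^{1/2+o(1)},\qquad t/n\leq R^{-1/2+o(1)} .
\end{equation}

\section{The second largest eigenvalue}\label{real}

In this section we bound $\theta_1$ and deduce the rough shape of the intersection array.

\begin{prop}\label{prop:gap}
We have $\theta_1\leq\lambda$, where $\lambda=kR^{-1/4+o(1)}$ in case (A), and $\lambda=kn^{-\eta+o(1)}$ with $\eta=(t-3)/(4t)$ in case (B).
\end{prop}

\begin{IEEEproof}
Take $l=1$ and put $\xi=\theta_1/k$. Note that $1-\xi\geq1/n$. We may assume $\xi\geq\sqrt{6t/n}$, since otherwise the bounds hold. Write $U_i=U_i(w_1)$ and $u_i=u_i(\theta_1)$. The Krawtchouk recurrence can be written in the two forms
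\begin{align*}
(n-i)(q-1)U_{i+1}&=(\theta_1-i(q-2))U_i-iU_{i-1},\\
(n-i)(q-1)(U_i-U_{i+1})&=(k-\theta_1)U_i+i(U_{i-1}-U_i).
\end{align*}
We have $\xi-t/n-2t/(n\xi)\geq\xi/2$. By induction, the first form gives $U_{i+1}\geq\xi U_i/2>0$ for $i\leq t$. The second then gives $U_i-U_{i+1}\geq(1-\xi)U_i$ for $i\leq t$.

A covered word $x$ of weight $t+1$ has $d(x,C)=d-t-1\leq t$. Hence
\[
u_{d(x,C)}-U_{t+1}\geq(1-\xi)(\xi/2)^t .
\]
By Lemma~\ref{lem:cover} there are at least $\binom nt(q-1)^t/(t+1)$ such words. By (\ref{eq:sphere}), the mean of $u_{d(x,C)}$ over all words of weight $t+1$ is $U_{t+1}$. So (\ref{eq:sphere}) and (\ref{eq:square}) give
\[
\E\Kr_{t+1}(W)-\E\Kr_{t+1}(W^*)
=\sum_{\w(x)=t+1}\bigl(u_{d(x,C)}^2-U_{t+1}^2\bigr)
=\sum_{\w(x)=t+1}\bigl(u_{d(x,C)}-U_{t+1}\bigr)^2 .
\]
The leading coefficient of $\Kr_{t+1}$ is $(-q)^{t+1}/(t+1)!$, and the lower moments of $W$ and $W^*$ agree. Put $\mu=\E W$. Since $t\leq n/2$, we obtain
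\[
\bigl|\E(W-\mu)^{t+1}-\E(W^*-\mu)^{t+1}\bigr|\geq q^{-1}(n/4)^t(1-\xi)^2(\xi/2)^{2t}.
\]

Let $s$ be the even member of $\{t-1,t\}$. Define $\sigma\in[0,1]$ by
\[
(n\sigma)^s=\E(W^*-\mu)^s=\E(W-\mu)^s .
\]
The difference of moments above is at most $2n^{t+1}\sigma^{s}\leq 2n^{t+1}\sigma^{t-1}$. Therefore
\begin{equation}\label{eq:gap}
(1-\xi)^2\xi^{2t}\leq2qn\,16^t\sigma^{t-1}.
\end{equation}

To estimate $\sigma$, write $n-W^*=Z_1+Z_2$. Here $Z_1$ counts the common zeros of the two words. It is hypergeometric with mean $(n-w_1)^2/n\leq n(\xi+1/q)^2$. Given $Z_1$, the variable $Z_2$ is binomial with $2w_1-n+Z_1$ trials and success probability $1/(q-1)$. A binomial or hypergeometric variable with mean $M$ deviates from $M$ by $O(\sqrt{sM}+s)$ in the $L^s$ norm, by Bernstein's inequality and \cite[Theorem~4]{Hoef}. Thus, with an absolute implied constant,
\[
\sigma=O\bigl(\xi\sqrt{t/n}+\varepsilon\bigr),\qquad\varepsilon=\sqrt{t/k}+t/n .
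\]

In case (B), the right side of (\ref{eq:gap}) is $O(n^{(3-t)/2})$. As $1-\xi\geq1/n$ and $t\geq8$, we first get $\xi\to0$, and then $\xi=O(n^{-\eta})$.

In case (A), either $\xi\leq\sqrt\varepsilon$ or $\sigma=O(\xi\sqrt\varepsilon)$. In the latter event, (\ref{eq:gap}) and $\varepsilon\geq 1/n$ give $\xi^{t+1}\leq n^{O(1)}\bigl(O(\sqrt\varepsilon)\bigr)^{t+1}$. So in both events $\xi\leq n^{o(1)}\sqrt\varepsilon$, and (\ref{eq:R}) completes the proof.
\end{IEEEproof}

We keep this $\lambda$ in what follows. Note that $\lambda=o(k)$, so $w_1\geq(1/2-o(1))n$.

\begin{lem}\label{lem:shape}
For large $n$ there is an index $r\leq\rho$ with the following properties.
\begin{enumerate}
\item If $i<r$, then $b_i\geq k-2\lambda$ and $c_{i+1}\leq2\lambda^2/k$.
\item If $r+3<i\leq\rho$, then $c_i\geq k-2\lambda$.
\item $\rho\leq2r+6$.
\item All but at most eight of the $\theta_j$ satisfy $|\theta_j|\leq3\lambda$.
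\end{enumerate}
In case (B) we also have $r\geq t-1$.
\end{lem}

\begin{IEEEproof}
Call the set $\{i\}$ {\em heavy} if $a_i>\lambda$, and the set $\{i-1,i\}$ heavy if $b_{i-1}c_i>\lambda^2$. A heavy set exists because $J$ has the eigenvalue $k>3\lambda$. The principal submatrix of $J$ on a heavy set has an eigenvalue above $\lambda$. If two heavy sets had an index strictly between them, interlacing would give $\theta_1>\lambda$. So all heavy sets lie in $\{r,\ldots,r+3\}$, where $r$ is the least index in any of them.

Starting from $b_0=k$, an upward induction gives 1). Starting from $b_\rho=0$, a downward induction gives 2), together with $b_{i-1}\leq\lambda$ for $i>r+3$. If $\rho\geq r+4$, then $c_{r+4}>b_{r+3}$, which gives 3). Deleting the rows and columns $r,\ldots,r+3$ leaves a matrix of norm at most $3\lambda$, so interlacing gives 4). In case (B), no heavy set lies within $\{0,\ldots,t-1\}$, by (\ref{eq:ham}).
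\end{IEEEproof}

\section{Divisibility of the dual weights}\label{padic}

We begin with a difference equation for the distribution of $W^*$. For $q=2$ it is Pearson's equation for the hypergeometric distribution. Put $\Sigma=\{0,2\}$ if $q=2$, and $\Sigma=\{0,1,2,3,4\}$ otherwise. Let $s^*=\max\Sigma$.

\begin{lem}\label{lem:stein}
There are polynomials $R_s\in\Z[X]$ $(s\in\Sigma)$ of degree at most two, whose coefficients of $X^2$ sum to zero, such that
\begin{equation}\label{eq:stein}
\E\sum_{s\in\Sigma}R_s(W^*)\,g(W^*+s)=0
\end{equation}
for every polynomial $g$. We have $R_0=2X^2$, and
\[
R_{s^*}=\begin{cases}-2(X-2w)(X-2n+2w)&\text{if }q=2,\\
-(q-1)(q-2)^2(X-2w)(X-n)&\text{if }q\geq3.\end{cases}
\]
\end{lem}

\begin{IEEEproof}
Put $\kappa=q-2$, $\alpha=1+\kappa z$ and $\beta=2+\kappa z$. Condition on the number $w-i$ of positions where both words are nonzero. This shows that $\Phi(z)=\E z^{W^*}$ is a constant multiple of
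\[
\sum_i\binom wi\binom{n-w}i\varphi_i,\qquad\varphi_i=(q-1)^iz^{2i}\alpha^{w-i}.
\]
Let $\vartheta=z\,d/dz$, $\;T=\alpha\vartheta-w\kappa z$ and $D=\beta^{-1}T$. Then $D\varphi_i=i\varphi_i$ and $\varphi_{i+1}=(q-1)z^2\varphi_i/\alpha$. The ratio of consecutive coefficients in the sum is $(w-i)(n-w-i)/(i+1)^2$. Hence
\[
D^2\Phi=(q-1)z^2\alpha^{-1}(D-w)(D-n+w)\Phi .
\]
Substitute $D-w=\alpha\beta^{-1}(\vartheta-2w)$ and multiply by $\beta^3$. We obtain
\[
(\beta T-\kappa z\alpha)T\Phi-(q-1)z^2\bigl(\beta(\vartheta-2w)-\kappa z\bigr)\bigl(T-(n-w)\beta\bigr)\Phi=0 .
\]
Using $\vartheta z=z(\vartheta+1)$, write this as $\sum_{s\in\Sigma}z^sR_s(\vartheta)\Phi=0$. The lowest and highest terms are as stated. The coefficient of $\vartheta^2$ is $\alpha\beta(\alpha-(q-1)z^2)$, which vanishes at $z=1$. Applying the linear map $z^a\mapsto g(a)$ gives (\ref{eq:stein}).
\end{IEEEproof}

Let $v$ be the $p$-adic valuation, scaled so that $v(p)=\log p/\log n$. Thus $v(x)\leq1$ for integers $x$ with $0<|x|\leq n$, and $v(N)=\log N/\log n$. The following proposition is the key step. It says that a few $p$-adic balls cannot capture all the weights whose multiplicity has small valuation.

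\begin{prop}\label{prop:padic}
In case (A) or (B), let $K\geq 1$ be a fixed integer with $t\geq|\Sigma|K$. Then, uniformly over monic polynomials $f$ of degree $K$ with integer roots,
\[
\min_j v\bigl(m_jf(w_j)\bigr)\leq3+o(1).
\]
\end{prop}

\begin{IEEEproof}
Suppose not. Along a subsequence, and for suitable polynomials $f$, the minimum then exceeds a fixed number greater than $3$. We may assume that $q=2$ always, or that $q\geq3$ always.

{\em Step 1: choice of $l$.} We have $\sum_{j\geq1}m_j=N-1$. If $q\geq3$, choose $l\geq1$ with $p\nmid m_l$. If $q=2$, the weight $n$ corresponds to the eigenvalue $-k$ and has multiplicity at most one. Since $4\mid N$, we can choose $l\geq1$ with $w_l\neq n$ and $4\nmid m_l$. In both cases $v(m_l)\to0$, and $w=w_l\geq w_1\to\infty$.

If $q=2$, then $\E W=2w(n-w)/n>0$, so $\nu_0=1/m_l\leq1/2$. Hence $\E W\geq w_1/2$, and $n-w\to\infty$. So for every $q$ the two roots $\zeta_1,\zeta_2$ of $R_{s^*}$ are integers, at most $2n$, which tend to infinity.

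{\em Step 2: passage to the limit.} Fix a nonprincipal ultrafilter on the sequence, and identify sequences that agree on a member of it. For a sequence $x$ of rationals, let $\bar v(x)$ be the limit of $v(x)$ along the ultrafilter. Put
\[
\cO=\{x:\bar v(x)\geq0\},\qquad\mathfrak a=\{x:\bar v(x)>3\}.
\]
Then $\cO$ is a local ring whose units are the elements with $\bar v(x)=0$, and $\mathfrak a$ is a proper ideal. Every fixed nonzero integer is a unit, so the residue field has characteristic zero. The leading coefficients of $R_0$ and $R_{s^*}$ are units, and so is $m_l$.

Define $\Lambda:\cO[X]\to\cO$ by $\Lambda(g)=m_l^2\,\E g(W)$, and consider the ideal
\[
I=\{g\in\cO[X]:\ \Lambda(gg')\in\mathfrak a\text{ for all }g'\in\cO[X]\}.
\]
Since $\Lambda(1)$ is a unit, $I\cap\cO=\mathfrak a$. Since $m_l^2\nu_j\in m_j\Z$, we have $f\in I$. We claim that
\begin{equation}\label{eq:all}
\sum_{s\in\Sigma}\Lambda\bigl(R_s(X)g(X+s)\bigr)\in\mathfrak a\qquad\text{for all }g\in\cO[X].
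\end{equation}
If $g$ is a multiple of $\prod_{s\in\Sigma}f(X-s)$, each summand lies in $\mathfrak a$. By division with remainder we may therefore assume $\deg g<|\Sigma|K\leq t$. Then $\sum_sR_s(X)g(X+s)$ has degree at most $t$, and the sum vanishes by Lemmas~\ref{lem:mom} and~\ref{lem:stein}.

{\em Step 3: localization.} For $\omega$ in the residue field, let $f_\omega$ be the product of those linear factors of $f$ whose root has residue $\omega$. Put $I_\omega=I+(f_\omega)$. The $f_\omega$ are pairwise comaximal, so $I=\bigcap_\omega I_\omega$. The set $\Omega=\{\omega:1\notin I_\omega\}$ is finite and nonempty. A polynomial whose reduction does not vanish at $\omega$ is invertible modulo $I_\omega$. We have two rules:
\begin{align}
g(X+s)\in I_{\omega-s}\ \ (1\leq s\leq s^*)\quad&\Longrightarrow\quad R_0\,g\in I_\omega,\label{eq:up}\\
g(X-s)\in I_{\omega+s}\ \ (1\leq s\leq s^*)\quad&\Longrightarrow\quad R_{s^*}\,g\in I_\omega.\label{eq:down}
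\end{align}
To prove (\ref{eq:up}), put $g_0(X)=\prod_{s=1}^{s^*}(f/f_{\omega-s})(X-s)$. Then $(g_0g)(X+s)\in I$ for $1\leq s\leq s^*$. Applying (\ref{eq:all}) to all multiples of $g_0g$ gives $R_0g_0g\in I$, and $g_0$ is invertible modulo $I_\omega$. The proof of (\ref{eq:down}) is symmetric, with (\ref{eq:all}) applied after the substitution $X\mapsto X-s^*$ in the test polynomial.

{\em Step 4: conclusion.} Suppose that $\omega\in\Omega$, but none of $\omega-1,\ldots,\omega-s^*$ lies in $\Omega$. Then (\ref{eq:up}) with $g=1$ gives $X^2\in I_\omega$, so $\omega=0$. As $\Omega$ is finite and the characteristic is zero, $\Omega$ consists of nonnegative integers, and $X^2\in I_0$. For $a>0$ the polynomial $R_0$ is invertible modulo $I_a$. So (\ref{eq:up}) gives, by induction,
\[
(X-a)^2\in I_a\qquad\text{for all }a\geq0 .
\]
With $a^*=\max\Omega$, a downward induction using (\ref{eq:down}) gives
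\[
\prod_{i=0}^{a^*-a}(X+i-\zeta_1)(X+i-\zeta_2)\in I_a\qquad(0\leq a\leq a^*).
\]
For each of $\zeta_1$ and $\zeta_2$, at most one of the corresponding factors fails to be invertible modulo $I_a$. So, with $x=X-a$, we have
\[
x^2\equiv0,\qquad(x-\delta_1)(x-\delta_2)\equiv0\pmod{I_a},
\]
where $\delta_i$ differs from $\zeta_i$ by a fixed integer. By Step~1, $\bar v(\delta_i)\leq1$. Say $\bar v(\delta_1)\leq\bar v(\delta_2)$. The congruences give $\delta_1\delta_2\equiv(\delta_1+\delta_2)x$, and hence $\delta_1\delta_2x\equiv0$. Therefore
\[
\delta_1\delta_2^2\equiv(1+\delta_2/\delta_1)\,\delta_1\delta_2x\equiv0\pmod{I_a}.
\]

Thus each $I_a$ with $a\in\Omega$ contains an element of $\cO$ with $\bar v\leq3$. Among these finitely many elements, one of largest valuation is a multiple of all the others. It lies in $I\cap\cO=\mathfrak a$, a contradiction.
\end{IEEEproof}

\begin{lem}\label{lem:sample}
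Under the hypotheses of Proposition~\ref{prop:padic}, for any integers $x_0,\ldots,x_\rho$ there is an index $j$ with
\[
v(m_j)+\sum_{i=0}^{\rho}\min\{v(w_j-x_i),1\}\leq(4+o(1))\,\frac{\rho+1}{K},
\]
uniformly in the $x_i$.
\end{lem}

\begin{IEEEproof}
Order the $x_i$ lexicographically by their $p$-adic digits, so that those in any $p$-adic ball are consecutive. Repeat each term $K$ times and select every $(\rho+1)$-th term of the resulting list. Let $f$ be the monic polynomial whose roots are the $K$ selected terms. A ball containing $s$ of the $x_i$ contains at least $sK/(\rho+1)-1$ roots of $f$. Apply this to the balls $\{x:v(w_j-x)>y\}$ and integrate over $0<y<1$. For every $j$ we get
\[
\sum_i\min\{v(w_j-x_i),1\}\leq\frac{\rho+1}{K}\bigl(v(f(w_j))+1\bigr).
\]
Since $\rho+1\geq K$, the claim follows from Proposition~\ref{prop:padic}.
\end{IEEEproof}

\begin{prop}\label{prop:det}
In case (A), $\;|\det P|\geq N^{\rho+1}q^{-\rho(\rho+1)/2}n^{-o(\rho^2)}$.
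\end{prop}

\begin{IEEEproof}
In case (A), Lemma~\ref{lem:sample} applies for every fixed $K$. Its right side can thus be replaced by some $B=o(\rho)$.

Let $E_0\mid E_1\mid\cdots\mid E_\rho$ be the invariant factors of $Q$. They divide $N$, and $|\det P|=\prod_h(N/E_h)$. It is enough to show that
\begin{equation}\label{eq:inv}
v(E_h)\leq hv(q)+2B .
\end{equation}
We may assume $v(N)>hv(q)+B$, since otherwise this is clear.

By (\ref{eq:rec}), the row lattice of $Q$ contains all the vectors $(m_j\theta_j^i)_j$. Hence it contains the $h+1$ vectors $(q^hm_jw_j^i)_j$, $0\leq i\leq h$. Modulo $E_h$ this lattice is an abelian $p$-group with at most $h$ generators. So these vectors satisfy a relation modulo $E_h$ whose coefficients are not all divisible by $p$. That is, there is $F\in\Z[X]$, of degree at most $h$ and nonzero modulo $p$, with
\[
v(m_jF(w_j))\geq v(E_h)-hv(q)\qquad\text{for all }j .
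\]

Over an algebraic closure of $\mathbb Q_p$, write $F=F_0\prod_i(X-\xi_i)$, where the $\xi_i$ are the integral roots. Then $F_0$ has integral coefficients and takes unit values on $\Z$. Let $x_i$ be a weight which is $p$-adically nearest to $\xi_i$. By the ultrametric inequality,
\[
v(w_j-\xi_i)\leq v(w_j-x_i)\leq1\qquad\text{whenever }w_j\neq x_i .
\]

Complete the list of the $x_i$ arbitrarily to $\rho+1$ terms, and take $j$ from Lemma~\ref{lem:sample}. At most $B$ of the $x_i$ equal $w_j$. Remove the corresponding factors from $F$ and call the result $F_1$. Then $v(m_jF_1(w_j))\leq B$. By (\ref{eq:trace}), the sum $\sum_{j'}m_{j'}F_1(w_{j'})$ has valuation greater than $B$. So there is a second index $j'\neq j$ with $v(m_{j'}F_1(w_{j'}))\leq B$. Each removed factor has valuation at most $1$ at $w_{j'}$. Hence $v(m_{j'}F(w_{j'}))\leq2B$, which proves (\ref{eq:inv}).
\end{IEEEproof}

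\section{An absolute bound for linear codes}

In this section we are in case (A), and $r$ is the index of Lemma~\ref{lem:shape}. We compare Proposition~\ref{prop:det} with an upper bound for $|\det P|$. Two counting lemmas are needed first.

\begin{lem}\label{lem:r}
After passing to a subsequence, either $r\leq2t+1$ or $r=n^{o(1)}$.
\end{lem}

\begin{IEEEproof}
Assume $r\geq2t+2$ and put $j=\min\{r-t,\lfloor n^{1/20}\rfloor\}$. Build a uniform random word $x$ of weight $t+j$ by adding one nonzero entry at a time. After $t$ steps the word is in $C(t)$. If the word of weight $i<r$ is in $C(i)$, then the next one is in $C(i+1)$ with probability at least $b_i/k\geq1-2\lambda/k$. Since $\lambda/k\leq n^{-1/16+o(1)}$, we have $x\in C(t+j)$ with probability $1-o(1)$.

Let $Z$ be the number of covered subwords of $x$ of weight $t+1$. If $Z>0$, then $x\notin C(t+j)$. Each such subword is covered with probability $\pi=A/((n-t)(q-1))\geq1/k$. Given all entries of $x$ except one entry of this subword, the probability is at most $A/((n-t-j+1)(q-1))\leq2\pi$. Hence $\E Z^2\leq\E Z+2(\E Z)^2$. If $\E Z\geq1$, then $Z>0$ with probability at least $1/3$, which is impossible. Therefore
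\[
\binom{t+j}{t+1}<k=O(n^3).
\]
As $t\to\infty$, this excludes $j=\lfloor n^{1/20}\rfloor$. So $t+j=r$ and $2^{t+1}\leq(r/(t+1))^{t+1}<k$. It follows that $t=O(\log n)$ and $r=n^{o(1)}$.
\end{IEEEproof}

\begin{lem}\label{lem:a}
Suppose that $r=n^{o(1)}$ and $c_{\lfloor r/2\rfloor}=n^{o(1)}$. Then, for large $n$, we have $a_i\leq k^{0.7}$ for all $i\leq r/5$.
\end{lem}

\begin{IEEEproof}
Here $t\leq\rho=n^{o(1)}$, so $\lambda=k^{3/4+o(1)}$ and $q\leq k^{1/2+o(1)}$. Suppose the claim fails. Then there is $j$ with $1\leq j\leq r/5$ and
\[
\Delta:=a_j-a_{j-1}\geq k^{0.7-o(1)}.
\]
Put $c=c_{2j}=k^{o(1)}$ and $X=\Delta a_j/k\geq k^{0.4-o(1)}$.

We work in $\Gamma$. For $z\in\Gamma_j$ there are $a_jc_j$ pairs $(s,s')\in S^2$ with $z+s\in\Gamma_j$ and $z+s+s'\in\Gamma_{j-1}$. At most $c_ja_{j-1}$ of them have $z+s'\in\Gamma_{j-1}$, and the others have $z+s'\in\Gamma_j$. So we can choose a set $S_z$ of $\Delta$ elements $s$, and for each of them a {\em partner} $s'$, such that
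\[
z+s'\in\Gamma_j,\qquad z+s+s'\in\Gamma_{j-1}.
\]
An element $s'$ is the partner of at most $c_j$ elements $s$.

Choose $x\in S$, $y\in\Gamma_{j-1}$ and $z\in\Gamma_j$ independently and uniformly. Let $M$ be the number of $s\in S_z$ such that both $x+y$ and $x+y-s$ lie in $\Gamma_j$. The element $x+y$ takes each value in $\Gamma_j$ with probability $b_{j-1}/(kk_j)$. For $s\in S$ we have $|\Gamma_j\cap(\Gamma_j+s)|=k_ja_j/k$. Hence $X/2\leq\E M\leq X$.

If $s_1,s_2\in S$ are at distance two, counting the walks of length two with both ends in $\Gamma_j$ gives
\[
|(\Gamma_j+s_1)\cap(\Gamma_j+s_2)|\leq\frac{k_j(a_j^2+b_jc_{j+1}+c_jb_{j-1})}{kb_1}\leq\frac{3k_ja_j^2}{k^2}.
\]
Only $a_1+1=q-1$ elements of $S$ are within distance one of a given element of $S$. Therefore
\[
\E M^2\leq qX+3X^2\leq k^{0.1+o(1)}X^2 .
\]

Suppose that $x+y+z\in\Gamma_{2j}$, and that $s$ is counted by $M$ and has partner $s'$. Then
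\[
x+y+z+s'=(x+y-s)+(z+s+s')
\]
is within distance $2j-1$ of $0$. There are only $c$ such $s'$, so $M\leq c^2$.

Finally, regard $z$ as the end of a uniform random geodesic of length $j$ from $0$. Adding its steps to $y$ one at a time, and then adding $x$, shows that $x+y+z\in\Gamma_{2j}$ with probability at least
\[
b_{j-1}\cdots b_{2j-1}/k^{j+1}\geq(1-2\lambda/k)^{j+1}\geq1-k^{-1/4+o(1)} .
\]
By the Cauchy--Schwarz inequality, $\E M\leq c^2+(k^{-1/4+o(1)}\E M^2)^{1/2}=o(X)$, a contradiction.
\end{IEEEproof}

\begin{prop}\label{prop:main}
There is no sequence of type (A) with $N\geq q^{\rho}n^{-o(\rho)}$.
\end{prop}

\begin{IEEEproof}
Suppose there is one. Write $\lg$ for the logarithm to base $R$. Proposition~\ref{prop:det} gives
\begin{equation}\label{eq:low}
\lg|\det P|\geq\frac{\rho}{2}\lg N-o(\rho^2).
\end{equation}
The polynomial $k_iu_i(\theta)$ has degree $i$ and leading coefficient $1/(c_1\cdots c_i)$. By Vandermonde's formula,
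\[
|\det P|=\prod_{i<j}\frac{\theta_i-\theta_j}{t}\;\prod_{i=1}^{\rho}\Bigl(\frac{t}{c_i}\Bigr)^{\rho+1-i}.
\]
Lemmas~\ref{lem:shape} and~\ref{lem:r} give $t\leq\rho\leq tR^{o(1)}$, so $\sum_{i=1}^\rho|\lg(i/t)|=o(\rho)$. Put
\[
\gamma_i=\lg(c_i/i)\geq0,\qquad V=\sum_{i<j}\lg\frac{\theta_i-\theta_j}{t}.
\]
Then (\ref{eq:low}) becomes
\begin{equation}\label{eq:V}
V\geq\frac\rho2\lg N+\sum_{i=1}^\rho(\rho+1-i)\gamma_i-o(\rho^2).
\end{equation}

We have $\lambda=tR^{3/4+o(1)}$. By (\ref{eq:ham}) and Lemma~\ref{lem:shape}, $\gamma_i\leq1/2+o(1)$ for $i\leq r$, and $\gamma_i\geq1-o(1)$ for $i>r+3$. We may assume that
\[
\frac{\rho-r}{\rho}\to L,\qquad\frac1\rho\sum_{i\leq r}\gamma_i\to H .
\]
Since $N\geq k_r\geq\prod_{i\leq r}k/(2c_i)$, we have $\lg N\geq(1-L-H-o(1))\rho$.

In the sum in (\ref{eq:V}), the terms with $i>r$ contribute at least $(L^2/2-o(1))\rho^2$. The contribution of the terms with $i\leq r$ is smallest when the $\gamma_i$ take their maximal value at the largest indices. It is therefore at least $(LH+H^2-o(1))\rho^2$. Hence
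\begin{align*}
V/\rho^2&\geq\frac{1-L-H}{2}+\frac{L^2}{2}+LH+H^2-o(1)\\
&=\frac38+\frac12\Bigl(L+H-\frac12\Bigr)^2+\frac{H^2}{2}-o(1).
\end{align*}
On the other hand, part 4) of Lemma~\ref{lem:shape} shows that all but $O(\rho)$ terms of $V$ are at most $3/4+o(1)$. The others are at most $1+o(1)$. So $V\leq(3/8+o(1))\rho^2$. We conclude that
\begin{equation}\label{eq:tight}
H=0,\qquad L=1/2,\qquad V=(3/8+o(1))\rho^2 .
\end{equation}

We now show that a positive proportion of the eigenvalues are much smaller than $\lambda$. If $r\leq2t+1$, put $s=t-1$. By (\ref{eq:ham}) and (\ref{eq:R}), all entries in the first $s$ columns of $J$ are at most $tR^{1/2+o(1)}$. Otherwise $r=n^{o(1)}$, and we put $s=\lfloor r/5\rfloor$. Since $H=0$ and the $c_i$ are nondecreasing, $c_{\lfloor r/2\rfloor}=n^{o(1)}$. By Lemma~\ref{lem:a}, all entries in the first $s$ columns of $J$ are at most $k^{0.7}\leq tR^{0.7}$.

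In both cases $s\geq(1/10-o(1))\rho$, and $\|Jx\|\leq3tR^{0.7}\|x\|$ on a subspace of dimension $s$. The minimax principle for $J^2$ shows that at least $s$ eigenvalues have absolute value at most $3tR^{0.7}$. So at least $\binom s2$ terms of $V$ are at most $0.7+o(1)$. This lowers the upper bound for $V$ by a positive multiple of $\rho^2$, contradicting (\ref{eq:tight}).
\end{IEEEproof}

We can now prove the first main result.

\begin{theo}\label{theo:1}
There is an absolute constant $d_0$ such that every linear completely regular code $C$ with $|C|>2$, over any finite field, has minimum distance $d\leq d_0$.
\end{theo}

\begin{IEEEproof}
Otherwise there is a sequence of linear codes of type (A). The covering radius of a linear code is at most its redundancy, so $N\geq q^\rho$. This contradicts Proposition~\ref{prop:main}.
\end{IEEEproof}

\section{Completely regular codes over a fixed alphabet}

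For a fixed alphabet the method gives explicit thresholds, and linearity is not needed.

\begin{theo}\label{theo:2}
For each prime power $q$ there are only finitely many $q$-ary completely regular codes of abelian type with $|C|>2$ and $d\geq170$. For $q=2$ there are only finitely many with $|C|>2$ and $d\geq72$.
\end{theo}

\begin{IEEEproof}
Otherwise there is a sequence of such codes with $n\to\infty$. As $q$ is fixed, $q^\rho=n^{o(\rho)}$. So Proposition~\ref{prop:main} shows that $t$ is bounded, and we may assume that we are in case (B). Put $K=18$ if $q=2$, so that $t\geq36=2K$. Put $K=17$ if $q\geq3$, so that $t\geq85=5K$.

Apply (\ref{eq:trace}) to the polynomial $\prod_{i\neq j}(X-w_i)$. For every $j$ we get
\[
v(N)\leq\rho\,v(q)+v(m_j)+\sum_{i\neq j}v(w_j-w_i).
\]
We have $v(q)=o(1)$. So Lemma~\ref{lem:sample}, with $x_i=w_i$, gives
\[
v(N)\leq(4/K+o(1))(\rho+1).
\]

On the other hand, Lemma~\ref{lem:shape} gives
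\[
N\geq k_r\geq\binom n{t-1}\Bigl(\frac{k^2}{4\lambda^2}\Bigr)^{r-t+1}.
\]
Use Proposition~\ref{prop:gap}, together with $(1-2\eta)(t-1)>7\eta$ and $\rho+1\leq2r+7$. We obtain
\[
v(N)\geq(2\eta-o(1))r+(1-2\eta)(t-1)\geq(\eta-o(1))(\rho+1).
\]
Thus $\eta\leq4/K$. But for $q=2$ we have $\eta\geq11/48>4/18$, and for $q\geq3$ we have $\eta\geq41/170>4/17$. This contradiction proves the theorem.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Bail} R.~F. Bailey and D.~R. Hawtin, ``On the classification of binary completely transitive codes with almost-simple top-group,'' arXiv:2012.08436.

\bibitem{Bor2} J.~Borges, J.~Rif\`a and V.~A. Zinoviev, ``Nonexistence of completely transitive codes with error-correcting capability $e>3$,'' {\em IEEE Trans. Inform. Theory}, vol.~47, pp.~1619--1621, 2001.

\bibitem{Surv} J.~Borges, J.~Rif\`a and V.~A. Zinoviev, ``On completely regular codes,'' {\em Probl. Inform. Transm.}, vol.~55, pp.~1--45, 2019.

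\bibitem{Bro1} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier, {\em Distance-Regular Graphs}. Springer, 1989.

\bibitem{Cald} A.~R. Calderbank and J.-M. Goethals, ``Three-weight codes and association schemes,'' {\em Philips J. Res.}, vol.~39, pp.~143--152, 1984.

\bibitem{Dels} P.~Delsarte, ``An algebraic approach to the association schemes of coding theory,'' {\em Philips Res. Rep. Suppl.}, no.~10, 1973.

\bibitem{Gill} N.~I. Gillespie, ``A note on binary completely regular codes with large minimum distance,'' arXiv:1210.6459.

\bibitem{Hoef} W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' {\em J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.

\bibitem{Neum} A.~Neumaier, ``Completely regular codes,'' {\em Discrete Math.}, vol.~106/107, pp.~353--360, 1992.

\bibitem{RiZi} J.~Rif\`a and V.~A. Zinoviev, ``New completely regular $q$-ary codes based on Kronecker products,'' {\em IEEE Trans. Inform. Theory}, vol.~56, pp.~266--272, 2010.

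\bibitem{Tiet} A.~Tiet\"av\"ainen, ``On the nonexistence of perfect codes over finite fields,'' {\em SIAM J. Appl. Math.}, vol.~24, pp.~88--96, 1973.

\bibitem{Tilb} H.~C.~A. van Tilborg, {\em Uniformly Packed Codes}. Ph.D. thesis, Eindhoven University of Technology, 1976.

\bibitem{Tits} J.~Tits, ``Sur les syst\`emes de Steiner associ\'es aux trois `grands' groupes de Mathieu,'' {\em Rend. Mat. e Appl.}, vol.~23, pp.~166--184, 1964.

\bibitem{Ward} H.~N. Ward, ``A bound for divisible codes,'' {\em IEEE Trans. Inform. Theory}, vol.~38, pp.~191--194, 1992.

\bibitem{ZiLe} V.~A. Zinoviev and V.~K. Leontiev, ``The nonexistence of perfect codes over Galois fields,'' {\em Probl. Control Inform. Theory}, vol.~2, pp.~123--132, 1973.

\end{thebibliography}

\end{document}
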